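\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\agr}{\widetilde{\mathrm{gr}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The plane field grading via residues]{The plane field grading on
Heegaard Floer homology via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

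\begin{abstract}
We give a short proof of the theorem of Gripp and Huang that Heegaard Floer
homology is graded by homotopy classes of oriented 2-plane fields, compatibly
with the relative grading, the contact invariant, Heegaard moves and cobordism
maps. Along the Heegaard surface, the plane field of a generator is encoded by a
vector field with simple poles. Its residues give a section of the line bundle
that defines the Maslov index. One local identity for this section takes the
place of the framed cobordisms and the combinatorial index formula in the
original proof.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer groups $HF^\circ(Y)$ of a closed oriented 3-manifold $Y$,
introduced by Ozsv\'ath and Szab\'o~\cite{OS1}, have one summand for each
Spin$^c$ structure $\fs$. This summand carries a relative grading $\gr$ modulo
the divisibility $d(\fs)$ of $c_1(\fs)$. A cobordism $W:Y_0\to Y_1$ with a
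Spin$^c$ structure $\ft$ induces a map $F_{W,\ft}$~\cite{OS3}, and a contact
structure $\xi$ on $Y$ has an invariant $c(\xi)\in\widehat{HF}(-Y)$~\cite{OS2}.
Gripp and Huang~\cite{GH} lifted the relative grading to an absolute grading by
plane fields, like the one in monopole Floer homology~\cite{KM}, and showed that
it respects these structures. The purpose of this paper is to give a simpler
proof of their theorem.

We first set up notation. All 3-manifolds and cobordisms are connected. A
pointed Heegaard diagram $(\Sigma,\ba,\bb,z)$ of genus $g$ determines tori
$\TT_\alpha,\TT_\beta\subset\Sym^g(\Sigma)$, whose intersection points generate
$\widehat{CF}(Y)$. Two generators $\xx,\yy$ in the same Spin$^c$ structure are
connected by a Whitney disk $u$, and $\gr(\xx,\yy)=\mu(u)-2n_z(u)$. Here $\mu$ is
the Maslov index and $n_z$ is the intersection number with
$\{z\}\times\Sym^{g-1}(\Sigma)$.

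Write $\PP(Y)$ for the set of homotopy classes of oriented 2-plane fields. The
classes inducing $\fs$ form an affine space $\PP(Y,\fs)$ over $\Z/d(\fs)$. We
represent a plane field by its positive normal vector field and, as
in~\cite[\S3]{GH}, use this to identify $\PP(-Y)$ with $\PP(Y)$. For
$\xi_k\in\PP(Y_k)$, the notation $\xi_0\sim_W\xi_1$ means that $W$ has an almost
complex structure $J$ with $[TY_k\cap J(TY_k)]=\xi_k$ for $k=0,1$.

\begin{thm}[Gripp--Huang]\label{main}
Each Heegaard diagram $(\Sigma,\ba,\bb,z)$ of $Y$ determines a canonical function
$\agr:\TT_\alpha\cap\TT_\beta\to\PP(Y)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\xx$ and $\yy$ lie in the Spin$^c$ structure $\fs$, then
$\agr(\xx),\agr(\yy)\in\PP(Y,\fs)$ and $\agr(\xx)-\agr(\yy)=\gr(\xx,\yy)$ in
$\Z/d(\fs)$.
\item[(b)] For every contact structure $\xi$ on $Y$, the class
$c(\xi)\in\widehat{HF}(-Y)$ has degree $[\xi]$.
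\item[(c)] The isomorphisms induced by Heegaard moves preserve $\agr$. Hence the
resulting grading on $\widehat{HF}(Y)$ does not depend on the diagram.
\item[(d)] Let $W:Y_0\to Y_1$ be a compact oriented cobordism with a Spin$^c$
structure $\ft$. If $\xx\in\widehat{HF}(Y_0,\ft|_{Y_0})$ is homogeneous and $\yy$
is a nonzero homogeneous summand of $F_{W,\ft}(\xx)$, then
$\agr(\xx)\sim_W\agr(\yy)$.
\end{enumerate}
\end{thm}

\begin{rmk}
With $\agr([\xx,i])=\agr(\xx)+2i$, the proofs of (a), (c) and (d) also apply to
$HF^\infty$, $HF^-$ and $HF^+$, because Theorem~\ref{index} below allows
$n_z\neq0$.
\end{rmk}

\begin{rmk}
The construction involves a twist near $z$, which can be left- or right-handed.
The two gradings differ by $1$, so (a), (c) and (d) hold for both. We choose the
one for which (b) holds when a single rule is applied to all oriented manifolds.
The other satisfies (b) if one passes from $Y$ to $-Y$ by reversing vector
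fields, as in~\cite[\S3.2]{GH}. By Lemma~\ref{mirror}, the two versions of (b)
are equivalent.
\end{rmk}

The proof of (a) in~\cite{GH} cuts a domain into layers, builds immersed framed
cobordisms from them, and matches the contribution of each kind of corner and
self-intersection with Lipshitz's index formula~\cite{Lip}. Parts (b) and (d)
need further Pontryagin--Thom computations, and the extension to bordered Floer
homology~\cite{HR} uses the same technique. We use neither that technique nor a
combinatorial index formula. Instead we show, from the definition of $\mu$, that
a Whitney polygon $u$ gives an almost complex structure with isolated
singularities of total index $\mu(u)-2n_z(u)$. The computation is the single
identity~\eqref{key}. Bigons then give (a) and isotopy invariance, while
monogons and triangles give handleslide invariance and (d). Part (b) reduces to
linear homotopies.

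The vector fields we use are those of~\cite{GH}, described in different terms.
Several other ideas also have precedents. Ozsv\'ath and Szab\'o~\cite[\S8.1]{OS1}
associate a partially defined plane field to a Whitney triangle. Kronheimer and
Mrowka~\cite[\S28]{KM} measure degrees by counting the zeros of a spinor, which
is what Step 2 in the proof of Theorem~\ref{index} amounts to.
Perutz~\cite[\S5]{Per} relates Maslov gradings in symmetric products to plane
fields on fibered 3-manifolds. Rasmussen~\cite[Theorem 9.1]{Ras} computes $\mu$
using the diagonal of the symmetric product. Finally, \eqref{key} is a variant of
the fact that the resultant detects the fundamental group of a space of rational
functions; see Segal~\cite{Seg}.

Section~\ref{SecDef} contains the construction, the index theorem and the proof
of (a). Section~\ref{SecCont} proves (b). Section~\ref{SecCob} proves (d) at the
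chain level, and Section~\ref{SecInv} proves (c) and completes (d).

\section{The absolute grading}\label{SecDef}

We follow the sign convention of~\cite{GH,HR} for the action of $\Z$ on $\PP(Y)$:
the class $[w]-k$ is obtained by changing the vector field $w$ in a ball by an
element of $\pi_3(S^2)$ of Hopf invariant $k$. Vector fields representing plane
fields matter only up to positive multiples.

Almost complex structures on an oriented 4-manifold will be positive and
orthogonal for some metric. For a unit vector $T$, the map $J\mapsto JT$
identifies these structures with the unit sphere of $T^\perp$. Along an oriented
hypersurface $Y$ with positive normal $\partial_s$, the plane field
$TY\cap J(TY)$ is represented by $J\partial_s$. A \emph{singular} almost complex
structure is one defined away from finitely many interior points. The
\emph{index} of such a point is the Hopf invariant of $J$ on a small sphere
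around it, and $I(J)$ denotes the sum of the indices.

\begin{lemma}\label{sing}
Let $W:Y_0\to Y_1$ be a cobordism.
\begin{enumerate}
\item If a singular structure $J$ on $W$ induces $\xi_0$ and $\xi_1$, then
$\xi_0\sim_W\xi_1+I(J)$.
\item If $\xi_0\sim_W\xi_1$, then $\xi_0+k\sim_W\xi_1+k$ for all $k\in\Z$.
\item If $W=[0,1]\times Y$ and $\xi_0\sim_W\xi_1$, then $\xi_0=\xi_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), remove a neighborhood of an arc that starts on $Y_1$ and contains all
the singular points. The Hopf invariant on the boundary of this ball is $I(J)$,
so the new outgoing class $\xi_1'$ satisfies $\xi_1=\xi_1'-I(J)$. For (2), attach
to $Y_0$ a collar with one singular point of index $k$, and apply (1). In (3),
$J\partial_s$ is a homotopy.
\end{proof}

\subsection{The construction}\label{constr}

Fix a metric on $\Sigma$, and hence a complex structure. We regard $T\Sigma$ as a
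complex line bundle, and we fix a holomorphic coordinate centered at $z$. We allow
$g=0$, in which case there is one generator.

\emph{The handlebodies.} On the handlebody $U_\alpha$, take a Morse function that
is maximal along $\Sigma$ and has one minimum and $g$ critical points of index
one. Let $v=v_\alpha$ be a gradient-like field whose ascending disks are bounded
by the curves $\alpha_j$. Thus $v(q)=Aq$ in coordinates near each critical point,
with $A$ the identity or $\mathrm{diag}(1,1,-1)$.

Let $\xx=\{x_1,\dots,x_g\}\in\TT_\alpha$ and put $x_0=z$. Let $\ell_j$ be the
closed flow segment from a critical point to $x_j$. The flow extends the linear
coordinates to a thin neighborhood of $\ell_j$. In them $\ell_j=[0,x_j]$ and
$Ax_j=x_j$. The map $\bar A$ induced by $A$ on $\R^3/\R x_j\cong T_{x_j}\Sigma$ is
the identity for $j=0$, and a reflection fixing $T\alpha_j$ for $j\ge1$. We
require these reflections to be orthogonal, which is arranged by an isotopy
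shearing along the $\alpha_j$.

Choose cutoff functions $\phi_j\geq0$ with disjoint supports in these
neighborhoods, equal to $1$ near $\ell_j$. Regarding $x_j$ as a constant vector
field, set
\begin{equation}\label{wa}
w_\alpha=v-2\sum_{j=0}^g\phi_j\,x_j .
\end{equation}
In the $j$th neighborhood, $w_\alpha$ can be zero or opposite to $v$ only where
$Aq\in\R_{\ge0}\,x_j$, that is, on $\ell_j$. There $w_\alpha=q-2x_j\ne0$. So
$w_\alpha$ never vanishes, and on $\Sigma$ it is opposite to $v$ exactly at
$x_0,\dots,x_g$.

\emph{Residues.} Along $\Sigma$ we describe directions by stereographic
projection:
\begin{equation}\label{stereo}
V\in T\Sigma\ \longleftrightarrow\ (1-|V|^2)\,v+2V,\qquad
\infty\ \longleftrightarrow\ -v .
\end{equation}
Let $V$ be a continuous vector field on $\Sigma\setminus\{x_0,\dots,x_g\}$, and
write $V=f\partial_\zeta$ in a holomorphic coordinate $\zeta$ centered at $x_j$.
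We say that $V$ \emph{has poles at $\xx$} if $\bar\zeta f$ (for $j=0$) and
$\zeta f$ (for $j\ge1$) extend continuously to $\zeta=0$. For families we ask for
joint continuity. The \emph{residues} of $V$ are
\[
r_0=(\bar\zeta f)(0)\in\C,\qquad
r_j=(\zeta f)(0)\,\partial_\zeta^{\,2}\in(T_{x_j}\Sigma)^{\otimes2}\quad(j\ge1).
\]
For $j\geq 1$ they do not depend on $\zeta$. If no residue vanishes, then
\eqref{stereo} turns $V$ into a continuous direction field along all of $\Sigma$.

Let $V_\alpha$ correspond to $w_\alpha|_\Sigma$. If $w_\alpha=hv+Z$ with
$Z\in T\Sigma$ nonzero, then $V_\alpha=(\sqrt{h^2+|Z|^2}-h)\,Z/|Z|^2$. Near $x_j$
we have $w_\alpha+v=2A(q-x_j)$, so $h\to-1$ and
$Z=2\bar A\zeta+O(|\zeta|^2)$. For $j\ge1$ and $\alpha_j$ tangent to the real
axis, $\bar A\zeta=\bar\zeta$. Therefore $V_\alpha$ has poles at $\xx$, with
\begin{equation}\label{res}
r_0>0,\qquad r_j\in\R_{>0}\,\tau_j^{\,2}\quad(j\ge1),
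\end{equation}
where $\tau_j$ is a unit tangent vector to $\alpha_j$ at $x_j$.

\emph{The closed manifold.} Write
$Y=U_\alpha\cup([0,1]\times\Sigma)\cup-U_\beta$, with coordinate $t\in[0,1]$ on the
middle piece, which we call the collar. Extend $v_\alpha$ and $-v_\beta$ to a
field $v$ on $Y$ with $dt(v)>0$ on the collar. Let $V_z$ be
$\bar\zeta^{-1}\partial_\zeta$ multiplied by a cutoff function at $z$. For
$\xx\in\TT_\alpha\cap\TT_\beta$, let $w_\xx$ be $w_\alpha$ on $U_\alpha$, let it be
$-w_\beta$ on $U_\beta$, and on $\{t\}\times\Sigma$ let it correspond under
\eqref{stereo} to
\begin{equation}\label{Vt}
V_t=(1-t)V_\alpha-tV_\beta-i\,t(1-t)V_z .
\end{equation}
Let $\psi_j\in(0,\pi)$ be the counterclockwise angle at $x_j$ from the
$\alpha$-curve to the $\beta$-curve. By \eqref{res}, the residues of $V_t$ never
vanish, and as $t$ goes from $0$ to $1$,
\begin{equation}\label{turn}
r_0\text{ turns through }-\pi,\qquad
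r_j\text{ turns through }2\psi_j-\pi\quad(j\ge1).
\end{equation}
So $w_\xx$ is a nonvanishing vector field on $Y$. We define
\[
\agr(\xx)=[w_\xx]+1 .
\]
By Lemma~\ref{sing}(2), the shift matters only in part (b).

The class $[w_\xx]$ is canonical, since $w_\xx$ depends continuously on the
choices and any two sets of choices are joined by a path. For $v_\alpha$ and
$v_\beta$ this is the standard fact that the gradient-like fields with given
attaching curves form a connected space (cf.~\cite[\S6]{JTZ}); the remaining
choices are contractible. We may take $v=\partial_t$ on the collar. Then
$w_\xx=v$ outside balls around the flow lines through $\xx$ and $z$, so $w_\xx$
represents the Spin$^c$ structure of $\xx$, as defined in~\cite{OS1}.

\begin{lemma}\label{flex}
In place of \eqref{Vt} one may use any path from $V_\alpha$ to $-V_\beta$ of fields
with poles at $\xx$ whose residues are nonzero and satisfy \eqref{turn}.
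\end{lemma}

\begin{proof}
By \eqref{turn}, multiplying the path by $e^{k}$ makes its residues equal to those
of $V_t$, for a suitable function $k:[0,1]\times\Sigma\to\C$ vanishing at $t=0,1$.
Deform it using $e^{\lambda k}$, $0\le\lambda\le1$, and then interpolate linearly
to $V_t$.
\end{proof}

The construction is local in the following sense. Let $D\subset\Sigma$ be a small
disk missing $\ba$, $\bb$ and $z$, and let $Q\subset Y$ be a flow box through $D$,
slightly longer than the collar, on which $w_\xx=v$. Replace $D$ by a punctured
torus carrying one new $\alpha$-curve and one new $\beta$-curve, and let $x'$ be
an intersection point of the new curves. This replaces $Q$ by a manifold $Q'$
containing the two new critical points. Outside $Q'$ we have
$w_{\xx\cup x'}=w_\xx$. Inside $Q'$, the field depends neither on the rest of the
diagram nor on the orientation of $\Sigma$, since $V_z=0$ there.

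\begin{lemma}\label{stab}
If the new curves meet only at $x'$, then $[w_{\xx\cup x'}]=[w_\xx]$.
\end{lemma}

\begin{proof}
Here $Q'=Q$, and the new surface is $D$ with an unknotted tube added. The two
fields differ by an element of $\pi_3(S^2)$ supported in $Q$. The picture is
symmetric under reflection in the vertical plane containing the core of the tube.
If we make our choices in $Q$ symmetrically, both fields are symmetric as well. A
reflection changes the sign of the Hopf invariant, so this invariant is zero.
\end{proof}

\subsection{The relative grading}

It costs nothing to treat monogons and triangles together with bigons. Let
$\Delta$ be a disk with $2$, $4$ or $6$ right-angled corners, whose sides are
alternately called \emph{edges} and \emph{ends}. One end is the \emph{output} and
the others are \emph{inputs}. Near each end, $\Delta$ has a flat complex
coordinate $s+it$ with $0\le t\le1$. The end is $\{s=0\}$, and $\partial_s$ points
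inward at the inputs and outward at the output. Assign to each edge $e$ a set of
attaching curves, with handlebody $U_e$, and put
\[
X=(\Delta\times\Sigma)\cup\bigcup_e\,(e\times U_e),
\]
oriented as $\Delta\times\Sigma$. Over an end with curves $\ba$ at $t=0$ and $\bb$
at $t=1$ lies the 3-manifold $Y_{\alpha\beta}$ of $(\Sigma,\ba,\bb)$. Thus $X$ is a
cobordism from the inputs to the output. It is $[0,1]\times U_e$ for a monogon,
$[0,1]\times Y_{\alpha\beta}$ for a bigon, and the manifold $X_{\alpha\beta\gamma}$
of~\cite[\S8.1]{OS1} for a triangle.

A \emph{Whitney polygon} is a map $u:\Delta\to\Sym^g(\Sigma)$ that is constant on
each end and sends each edge to its torus. We allow the curves to move along an
edge. Precisely, all we need on $e$ is a path $v_p$, $p\in e$, of gradient-like
fields on $U_e$ whose flow lines join the minimum to $z$ and the $g$ saddles to the
$g$ points of $u(p)$. Then $\tau_j$ means a unit tangent vector at $x_j\in u(p)$ to
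the ascending manifold in $\Sigma$. We arrange that $v_p$ satisfies the
orthogonality condition at $u(p)$, and that along $\Sigma$ it is the inward unit
normal of $\Delta$. Formulas \eqref{wa} and \eqref{res} apply to each $p$.

Let us recall the Maslov index. Put
$L=u^*(\Lambda^g_\C\,T\Sym^g(\Sigma))^{\otimes2}$. When $u(p)$ consists of
distinct points $x_j$, we have $L_p=\bigotimes_j(T_{x_j}\Sigma)^{\otimes2}$. Along
the edges, the tangent spaces of the tori give the section
$\tau_1^2\cdots\tau_g^2$. Extend it across each end by turning each $\tau_j$
counterclockwise through $\psi_j$ as $t$ goes from $0$ to $1$. Then $\mu(u)$ is the
winding number of this section around $\partial\Delta$, in a trivialization of $L$
over $\Delta$. This is the general description of the index in Lagrangian Floer
theory; see~\cite[\S1.3, \S2.1]{Aur} or~\cite[\S11]{Sei}.

\begin{thm}\label{index}
For every Whitney polygon $u$ there is a singular almost complex structure $J$ on
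$X$ such that $J\partial_s=w_\xx$ over each end mapped to $\xx$, and
\[
I(J)=\mu(u)-2n_z(u).
\]
\end{thm}

\begin{proof}
\textit{Step 1: the structure over $\partial\Delta$.} Let $T$ be the
counterclockwise unit tangent vector along the edges, and $e^{-i\pi t}\partial_s$
along the ends. It differs from the tangent field of the rounded boundary by one
clockwise turn, made at the output. So it extends to a unit vector field on
$\Delta$.

On $\{p\}\times U_e$ let $JT$ be the field \eqref{wa} for $v_p$ and $u(p)$. Over
the ends let $J\partial_s=w_\xx$. These definitions agree, since $T=\partial_s$ at
$t=0$ and $T=-\partial_s$ at $t=1$. It remains to extend $J$ over
$\Delta\times\Sigma$. There we encode $J$ by the vector $V\in T\Sigma\cup\{\infty\}$
for which $JT$ has the direction of $(1-|V|^2)\,iT+2V$.

Over an edge $iT=v_p$, so $V$ has the residues \eqref{res}. Over an end,
$V=e^{i\pi t}V_t$. Indeed, the rotation $(e^{-i\pi t},e^{i\pi t})$ of
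$T\Delta\oplus T\Sigma$ takes $\partial_s$ to $T$, and it commutes with every $J$
because $SU(2)$ acts trivially on self-dual forms. By \eqref{turn}, along an end
the residue $r_0$ of $V$ has no net rotation and $r_j$ turns through $2\psi_j$.
Hence the section
\[
\rho=\frac{r_1\cdots r_g}{r_0}
\]
of $L$ has winding number $\mu(u)$ around $\partial\Delta$.

\textit{Step 2: the extension.} Perturb $u$ in the interior so that it is smooth
and the set $F$ of points $p$ at which $u(p)$ contains $z$ or a repeated point is
finite. Put $C=\{(p,q)\in\Delta\times\Sigma: q\in u(p)\cup\{z\}\}$. Given
$p_0\in\Delta$, extend the coordinate at $z$ to an injective holomorphic function
$\zeta$ on a union of small disks containing $u(p_0)\cup\{z\}$. For $p$ near $p_0$,
write $u(p)=\{x_1,\dots,x_g\}$ in this coordinate and set
\[
P(\zeta)=\prod_{j=1}^g(\zeta-x_j)=\zeta^g+\sigma_1\zeta^{g-1}+\dots+\sigma_g .
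\]
The $\sigma_k$ are local coordinates on $\Sym^g(\Sigma)$. Consider the continuous
families $V$ on the complement of $C$ that locally have the form
\begin{equation}\label{local}
V=\frac{N(p,\zeta)}{\bar\zeta\,P(\zeta)}\,\partial_\zeta,\qquad N\text{ continuous}.
\end{equation}
A change of $\zeta$ multiplies the denominator by a nonvanishing continuous
function, so these families are the sections of a line bundle over
$\Delta\times\Sigma$. Step 1 gives such a section over $\partial\Delta\times\Sigma$,
with $N\ne0$ on $C$. Extend it generically, so that $N$ has finitely many zeros on
$C$ and none of them lies over $F$. Then $V$ defines $J$ away from these zeros.

Near a zero, $J$ is the composition of the map $(N,\bar\zeta P)$ to $\C^2$ with the
Hopf map. So the index of the zero is the local degree of $(N,\bar\zeta P)$. On a
sheet $\zeta=x_j(p)$ of $C$, this is the local winding number of
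$p\mapsto N(p,x_j(p))$. On the sheet $\zeta=0$ it is minus that of
$p\mapsto N(p,0)$, because of the conjugation.

\textit{Step 3: the count.} We omit $p$ from the notation. For $p\notin F$, the
residues of \eqref{local} are
\[
r_0=\frac{N(0)}{P(0)},\qquad
r_j=\frac{N(x_j)}{\bar x_j\,P'(x_j)}\,\partial_\zeta^{\,2}.
\]
The Jacobian of $(x_j)\mapsto(\sigma_k)$ is a Vandermonde determinant, whose square
is $\pm\prod_jP'(x_j)$. Also $\prod_j\bar x_j=\pm\overline{P(0)}$. Therefore
\begin{equation}\label{key}
\rho=\pm\,\frac{P(0)}{\overline{P(0)}}\cdot\frac{N(x_1)\cdots N(x_g)}{N(0)}\cdot
(\partial_{\sigma_1}\wedge\dots\wedge\partial_{\sigma_g})^{2},
\end{equation}
with a sign depending only on $g$.

Thus $\rho$ is defined and nonzero outside a finite subset of $\Delta$, and we can
read off its winding number around any point $p_0$ of that subset. The last factor
in \eqref{key} trivializes $L$ near $p_0$, even if $p_0\in F$. By Step 2, the middle
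factor contributes the total index of $J$ over $p_0$. The first factor contributes
twice the winding number of $P(0)=\sigma_g$, and $\sigma_g=0$ is the local equation
of $\{z\}\times\Sym^{g-1}(\Sigma)$. Summing over $p_0$ gives $\mu(u)=I(J)+2n_z(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We have seen that $\agr(\xx),\agr(\yy)\in\PP(Y,\fs)$. Apply Theorem~\ref{index} to
a Whitney disk $u$ with input $\xx$ and output $\yy$. Lemma~\ref{sing} gives
$[w_\xx]=[w_\yy]+\mu(u)-2n_z(u)$.
\end{proof}

The same count describes orientation reversal.

\begin{lemma}\label{mirror}
Let $w_\xx$ be constructed from $(\Sigma,\ba,\bb,z)$. In the diagram
$(\Sigma,\bb,\ba,z)$ of $-Y$, the generator $\xx$ has $\agr(\xx)=[-w_\xx]$.
\end{lemma}

\begin{proof}
In any diagram, let $w'_\xx$ be the field obtained by replacing $-i$ with $+i$ in
\eqref{Vt}. Repeat the proof of Theorem~\ref{index} for the constant bigon, with
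$w'_\xx$ at the input and $w_\xx$ at the output. The only change is that $r_0$
makes one extra positive turn as $t$ increases along the input. Since
$\partial\Delta$ runs along the input in the direction of decreasing $t$, the
winding number of $\rho$ is $1$. Hence $[w'_\xx]=[w_\xx]+1=\agr(\xx)$.

Now exchange $\ba$ with $\bb$, $t$ with $1-t$, and $-i$ with $+i$. This negates both
$v$ and \eqref{Vt}. So the field $w'_\xx$ of $(\Sigma,\bb,\ba,z)$ is $-w_\xx$.
\end{proof}

\section{The absolute grading of the contact invariant}\label{SecCont}

\subsection{Open book decompositions}

Let $(S,h)$ be an open book supporting $\xi$, with binding $B$. The pages
$S_+=S\times\{1/2\}$ and $S_-=S\times\{0\}$ form a Heegaard surface
$\Sigma=S_+\cup-S_-$. Choose disjoint arcs $a_1,\dots,a_g$ cutting $S$ into a disk,
interior points $x_j\in a_j$, and a point $z$ inside the disk. Let
$b_j=\Psi(a_j)$, where $\Psi$ is a diffeomorphism of $S$ as follows. It is
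$C^1$-close to the identity, equals the identity near $z$, and is a counterclockwise
rotation through a small angle $\epsilon$ near each $x_j$. It advances the endpoints
of $a_j$ along $\partial S$, and $a_j\cap b_j=\{x_j\}$. Put
\[
\alpha_j=\partial(a_j\times[0,1/2]),\qquad\beta_j=\partial(b_j\times[1/2,1]),
\]
and place $z$ and $\xx=\{x_1,\dots,x_g\}$ on $S_+$.

\begin{thm}[Honda--Kazez--Mati\'c {\cite[Theorem 3.1]{HKM}}]
The generator $\xx$ is a cycle in $\widehat{CF}(\Sigma,\bb,\ba,z)$, and it represents
$c(\xi)$.
\end{thm}

\subsection{Proof of Theorem~\ref{main}(b)}

The vector fields that are positively transverse to the interiors of the pages and
positively tangent to $B$ form a convex set, which contains a Reeb field of $\xi$.
By Lemma~\ref{mirror}, it suffices to show that the field $w_\xx$ of
$(\Sigma,\ba,\bb,z)$ is homotopic to $-R$ for one $R$ in this set.

\textit{Step 1: the model.} Take normal coordinates $(y_1,y_2)$ along $B$ in which
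the pages are rays, ordered counterclockwise, and $S_+=\{y_2=0,\ y_1\ge0\}$. Let $R$
be the suspension flow of the monodromy away from $B$, and near $B$ let
\[
R=y_1\partial_{y_2}-y_2\partial_{y_1}+\chi\,\partial_B .
\]
Here $\partial_B$ is the positive direction of $B$, and $\chi\ge0$ is a bump function
that is positive on $B$. Choose a thin collar $[0,1]\times\Sigma$ on which, near $B$,
$t$ is an increasing function of $y_2$, and take $\chi$ supported inside it. Let
$n=-\partial_{y_1}$, which points out of $S_+$ along $B$; we take it to have unit
length. On the collar,
\begin{itemize}
\item[($*$)] $dt(-R)$ is negative over $\Int S_+$ and positive over $\Int S_-$. Over
$B$, the field $-R$ is tangent to $\Sigma$ and turns from $n$ to $-n$ within the
half-plane containing $-in$.
\end{itemize}

Let $\varphi:S\to[0,1]$ be a Morse function with $\partial S=\varphi^{-1}(1)$, whose
critical points are a minimum at $z$ and saddles at the $x_j$. Choose it with a
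gradient-like field $Z_\alpha$ whose ascending arcs are the $a_j$. The flow lines of
$R$ cross $U_\alpha$ in intervals, which shrink to points along $\{0\}\times B$. So
we can identify
\[
U_\alpha=\{(q,s)\in S\times\R:\ \varphi(q)+s^2\le1\},
\]
where $\partial_s$ has the direction of $R$ and $S_+$ is the upper half of the
boundary. We use $v_\alpha=Z_\alpha+s\partial_s$. Describe $U_\beta$ in the same way,
using $-R$, $\varphi\circ\Psi^{-1}$ and $Z_\beta=\Psi_*Z_\alpha$. Near $x_j$ we take
the metric on $\Sigma$ and the rotation $\Psi$ to be Euclidean in the linear
coordinates of $Z_\alpha$, so the orthogonality condition holds.

\textit{Step 2: the handlebodies.} The segments $\ell_j$ are vertical, and together
they form the set where $v_\alpha\in\R_{\ge0}\,\partial_s$. Formula \eqref{wa} reads
$w_\alpha=v_\alpha-k\partial_s$ for a function $k\ge0$. So the field
\[
(1-\lambda)w_\alpha-\lambda\partial_s,\qquad0\le\lambda\le1,
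\]
can be zero or opposite to $v_\alpha$ only on the $\ell_j$, where it is a negative
multiple of $\partial_s$. In particular it never vanishes. Near $x_j$, its component
in $T\Sigma$ is a positive multiple of that of $-\partial_s$, so the residues change
only by positive factors. Do the same on $U_\beta$. Formula \eqref{Vt} extends these
homotopies over the collar. We may therefore assume that
$w_\alpha=w_\beta=-\partial_s$, which means that $w_\xx=-R$ on both handlebodies.

\textit{Step 3: the collar.} Now $V_\alpha$ and $V_\beta$ have norm less than $1$ on
$\Int S_-$ and are equal to $n$ on $B$. On $\Int S_+$ they have norm greater than $1$
and project to positive multiples of $Z_\alpha$ and $Z_\beta$. These two fields are
nowhere opposite, by the choice of $\Psi$. Hence $V'_t=(1-t)V_\alpha+tV_\beta$ has no
zeros on $S_+$. Multiplying it by a positive function on $(0,1)\times\Int S_+$, we
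arrange that $|V'_t|>1$ there.

The path $e^{-i\pi t}V'_t$ joins $V_\alpha$ to $-V_\beta$ and satisfies \eqref{turn}
with $\psi_j=\epsilon$. By Lemma~\ref{flex} we may use it on the collar. By
\eqref{stereo}, the resulting field has the properties of $-R$ listed in ($*$). So it
is nowhere opposite to $-R$, and linear interpolation finishes the proof. \qed

\section{4-dimensional cobordisms}\label{SecCob}

The map $F_{W,\ft}$ is built in~\cite[\S4]{OS3} from chain maps for 1-handles,
2-handles and 3-handles. We prove (d) for each of these.

\begin{thm}\label{cob}
Let $W$ consist of a 1-handle, a collection of 2-handles, or a 3-handle. If a
generator $\yy$ appears in the image of a generator $\xx$ under the corresponding
chain map, then $\agr(\xx)\sim_W\agr(\yy)$.
\end{thm}

We need one lemma. Let $\bg$ be obtained from $\bb$, in the complement of $z$, by at
most one handleslide followed by a small isotopy. As in~\cite[\S9]{OS1}, assume that
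$\beta_j$ meets $\bg$ in just two points, the corners of a thin bigon between
$\beta_j$ and $\gamma_j$. The top generator $\Theta\in\TT_\beta\cap\TT_\gamma$ consists
of the input corners of these bigons. These are the corners at which the
counterclockwise angle $\psi_j$ from $\beta_j$ to $\gamma_j$ is small.

\begin{lemma}\label{fill}
The generator $\Theta$ is the output of a Whitney monogon with $\mu=n_z=0$.
Consequently $w_\Theta$ is induced by an almost complex structure on the filling
$\natural^g(S^1\times B^3)$ of $Y_{\beta\gamma}$.
\end{lemma}

\begin{proof}
We construct a path from $v_\beta$ to $v_\gamma$ on $U_\beta=U_\gamma$. If $\beta_1$
slides over $\beta_2$, make the saddle of $\beta_2$ the highest one. The level surface
just below it is $\Sigma$ compressed along $\beta_2$, and there the slide is an isotopy
of $\beta_1$ across one of the two caps. Insert this isotopy gradually into the flow.
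This does not disturb the flow lines ending at $\Theta$ and $z$. Then perform the small
isotopy, keeping $\Theta$ and $z$ fixed.

Put this path on the edge of a monogon and let $u$ be constant at $\Theta$. Each
$\tau_j$ turns through $\psi_j$ along the end and turns back along the edge, so
$\mu(u)=0$. Theorem~\ref{index} gives a structure with $I(J)=0$ on
$X\cong\natural^g(S^1\times B^3)$, and its singular points can be cancelled inside a
ball.
\end{proof}

It does not matter how the filling is attached, because every diffeomorphism of
$\#^g(S^1\times S^2)$ extends over it~\cite{LP}.

\begin{proof}[Proof of Theorem~\ref{cob}]
By Lemma~\ref{sing}(2), it is equivalent to prove $[w_\xx]\sim_W[w_\yy]$.

\textsc{Case 1: 2-handles.} By~\cite[\S4.1]{OS3}, $W$ is obtained from the manifold
$X_{\alpha\beta\gamma}$ of a Heegaard triple by filling $Y_{\beta\gamma}$ with a
boundary sum of copies of $S^1\times B^3$. The diagram $(\Sigma,\bb,\bg,z)$ is an
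iterated stabilization of one as in Lemma~\ref{fill}. The chain map counts triangles
with $\mu=n_z=0$ whose inputs are $\xx$ and the top generator $\Theta$. Given such a
triangle with output $\yy$, Theorem~\ref{index} provides $J$ on $X_{\alpha\beta\gamma}$
with $I(J)=0$. It extends over the filling by Lemmas~\ref{fill} and~\ref{stab}, and
Lemma~\ref{sing}(1) applies.

\textsc{Case 2: a 1-handle.} The diagram changes as in the paragraph before
Lemma~\ref{stab}. The new curves are isotopic and meet in two points $\theta^\pm$, and
$\yy=\xx\cup\theta^+$, where $\theta^+$ is the point of higher degree. Write
\[
W=\big([0,1]\times(Y_0\setminus Q)\big)\cup W_0,
\]
where $W_0$ is $[0,1]\times Q$ with the 1-handle attached. Define $J\partial_s=w_\xx$ on
the product part and on $Y_0$, and $J\partial_s=w_\yy$ on $Y_1$. We must extend $J$ from
$\partial W_0$ to $W_0$. By locality this problem is the same for all diagrams, so we
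may take the genus zero diagram of $Y_0=S^3$.

Cap off $Y_0$ with an almost complex ball, using Lemma~\ref{fill} for $g=0$. The result
is $M\cong S^1\times B^3$. By Lemma~\ref{fill} for $g=1$, the restriction of $J$ to
$\partial M$ extends over $M$. The set on which $J$ is already defined is the union of
$\partial M$ and a 4-ball attached to it along a 3-ball, so it deformation retracts
onto $\partial M$. By the homotopy extension property, $J$ extends over $W_0$.

\textsc{Case 3: a 3-handle.} Here $\xx=\yy\cup\theta^-$. Viewed as a cobordism
$-Y_1\to-Y_0$, the manifold $W$ is a 1-handle attachment. Exchanging $\ba$ and $\bb$
gives diagrams for $-Y_1$ and $-Y_0$, and makes $\theta^-$ the point of higher degree.
By Case 2 and Lemma~\ref{mirror}, some $J$ on this cobordism induces $-w_\yy$ and
$-w_\xx$. Turning the cobordism back negates $\partial_s$, so the same $J$ shows that
$[w_\xx]\sim_W[w_\yy]$.
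\end{proof}

\section{The invariance under Heegaard moves}\label{SecInv}

\begin{thm}\label{inv}
The chain maps associated in~\cite{OS1} to isotopies, handleslides and stabilizations
preserve $\agr$.
\end{thm}

Suppose that $\yy$ appears in the image of $\xx$. We show in each case that
$[w_\xx]=[w_\yy]$.

\subsection{Isotopies}
An isotopy through transverse diagrams identifies the generators and deforms $w_\xx$
continuously. The continuation maps, for isotopies and for changes of complex
structure, count bigons with $\mu=n_z=0$ along whose edges the curves may move.
Theorem~\ref{index} covers such bigons, and Lemma~\ref{sing} gives $[w_\xx]=[w_\yy]$.

\subsection{Handleslides}
The map for a handleslide from $\bb$ to $\bg$ counts triangles with inputs $\xx$ and
$\Theta$, output $\yy$, and $\mu=n_z=0$. Apply Theorem~\ref{index} to such a triangle
and to the monogon of Lemma~\ref{fill}, and glue the two 4-manifolds along
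$Y_{\beta\gamma}$. A triangle capped by a monogon is a bigon, so we obtain a structure
on $[0,1]\times Y$ with $I(J)=0$. Again $[w_\xx]=[w_\yy]$ by Lemma~\ref{sing}. For a
handleslide among the $\alpha$-curves, cap the other input.

\subsection{Stabilization}
The map is $\xx\mapsto\xx\cup x'$, so this case is Lemma~\ref{stab}. This proves
Theorem~\ref{inv}, and with it Theorem~\ref{main}(c).

\begin{proof}[Proof of Theorem~\ref{main}(d)]
The map $F_{W,\ft}$ is induced by a composition of the chain maps in
Theorems~\ref{cob} and~\ref{inv}. If $\yy$ is a nonzero homogeneous summand of
$F_{W,\ft}(\xx)$, then there is a sequence of generators, each appearing in the image of
the previous one, that starts in degree $\agr(\xx)$ and ends in degree $\agr(\yy)$. The
almost complex structures on consecutive pieces of $W$ induce homotopic plane fields on
their common boundary. They can therefore be glued, which gives
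$\agr(\xx)\sim_W\agr(\yy)$.
\end{proof}

\end{document}
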